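\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,tikz,hyperref}
\usepackage[hmargin=1in,vmargin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}

\newcommand{\be}{\beta}
\newcommand{\Fb}{\overline{F}}

\begin{document}
\pagestyle{plain}

\title{Partial rank symmetry for fences by reversing binary factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A composition $\be=(\be_1,\ldots,\be_s)$ determines a fence $F(\be)$, the poset whose Hasse diagram is a path going up $\be_1$ steps, down $\be_2$ steps, and so on. Elizalde and Sagan proved that, for odd $s$ and $k\le\min\{\be_1,\be_s\}$, this poset has as many ideals of size $k$ as filters of size $k$. We give a bijective proof which takes about a page. Ideals are encoded by words with no factor $01$, filters by words with no factor $10$, and the bijection reverses each maximal factor of zeros and ones. The same rule proves the rank symmetry theorem of Kantarc\i\ O\u{g}uz and Ravichandran for circular fences.
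\end{abstract}

\begin{flushleft}
\small {\bf Keywords:} bijection, circular fence, distributive lattice, fence, filter, order ideal, rank symmetry\\[5pt]
\small {\bf 2020 AMS subject classification:} 06A07 (Primary) 05A05, 05A19, 06D05 (Secondary)
\end{flushleft}

\section{Introduction}

This note concerns the numbers of ideals of each size in a fence. Let $\be=(\be_1,\ldots,\be_s)$ be a sequence of positive integers and put $n=1+\be_1+\cdots+\be_s$. The \emph{fence} $F(\be)$ is the poset on $x_1,\ldots,x_n$ whose Hasse diagram is the path
$$
x_1<x_2<\cdots<x_{\be_1+1}>x_{\be_1+2}>\cdots>x_{\be_1+\be_2+1}<\cdots,
$$
drawn from left to right. It consists of $s$ \emph{segments}, alternately ascending and descending, the $i$th of which has $\be_i$ edges. Figure~\ref{fig} shows $F(5,1,3,2,5)$. An \emph{ideal} is a subset closed downward, and a \emph{filter} is a subset closed upward. The ideals form a distributive lattice $L(\be)$ with rank sequence $r_0,\ldots,r_n$, where $r_k$ counts the ideals of size $k$. Taking complements shows that $r_{n-k}$ counts the filters of size $k$.

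The polynomials $\sum_k r_kq^k$ are the numerators and denominators of the $q$-rational numbers of Morier-Genoud and Ovsienko~\cite{MGO}, who conjectured that they are unimodal. McConville, Sagan, and Smyth~\cite{MSS} refined the conjecture to a chain of inequalities interlacing the two halves of the rank sequence, and Kantarc\i\ O\u{g}uz and Ravichandran~\cite{OR} proved the refinement. Elizalde and Sagan then found that, for odd $s$, the two ends of the sequence agree.

\begin{thm}[\cite{ES}]\label{main}
If $s$ is odd and $0\le k\le\min\{\be_1,\be_s\}$, then $r_k=r_{n-k}$.
\end{thm}

When $s$ is even, the two ends of $F(\be)$ can be identified, giving the \emph{circular fence} $\Fb(\be)$. Here there is no restriction on $k$.

\begin{thm}[\cite{OR}]\label{circ}
If $s$ is even, then the lattice of ideals of $\Fb(\be)$ has a symmetric rank sequence.
\end{thm}

Elizalde and Sagan proved both theorems bijectively. They first build a map for certain restricted ideals in special posets called gates. For a general fence they adjust a pair of sequences, cut one of them into pieces, apply the gate map to each piece, and adjust again.

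There is also an algebraic route. The rank polynomial of a circular fence is the trace of a product of $2\times2$ matrices~\cite{KO}, and Leclere and Morier-Genoud~\cite{LM} showed that such traces are palindromic. Further matrix proofs appear in~\cite{KOR,RY}. The shortest we know is that of Jouteur, Paris-Romaskevich, and Thomas~\cite{JPT}, who use the fact that the representations of the modular group with parameters $q$ and $q^{-1}$ are conjugate. Theorem~\ref{main} can then be deduced by closing up the fence, as we explain in Subsection~\ref{earlier}.

Our aim is a direct proof of Theorem~\ref{main} which needs neither auxiliary posets nor matrices, uses no induction, and is still bijective. We keep two ideas from~\cite{ES}: recording an ideal by how many elements it has on each descending segment, and transferring a unit between the ends of a block of positive entries. The new point is an encoding under which the passage from ideals to filters is just a reversal of strings of zeros and ones.

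Section~\ref{linear} contains the proof of Theorem~\ref{main}, and Section~\ref{circular} adapts it to Theorem~\ref{circ}. Neither section relies on any earlier result. Section~\ref{comments} collects some remarks and questions.

\section{Proof of partial symmetry for fences}\label{linear}

Fix $\be$ with $s$ odd, and erase all ascending edges from the diagram of $F(\be)$. What remains is a sequence of chains $C_1,\ldots,C_m$, listed from left to right, each of which is a descending segment or a single element. In particular $C_1=\{x_1\}$ and $C_m=\{x_n\}$. The erased edges say that the bottom of $C_{i-1}$ lies below the top of $C_i$ for $2\le i\le m$. Put $c_i=\#C_i\ge1$.

By a \emph{word} we mean an integer sequence $p=p_1\ldots p_m$ with $0\le p_i\le c_i$ for all $i$. A \emph{factor} is a string of consecutive entries, and $p$ \emph{avoids} $01$ (or $10$) if it has no such factor. Let $|p|$ be the sum of the entries of $p$, and let $z(p)$ be the number of its \emph{runs of zeros}, that is, of maximal nonempty factors consisting of zeros. As usual, $\chi$ of a statement is $1$ if the statement is true and $0$ otherwise.

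\subsection{Encoding ideals and filters}

Given an ideal $I$, form the word $a$ with $a_i=\#(I\cap C_i)$, and add $1$ to each positive entry whose \emph{left} neighbor is $0$. Call the result the \emph{code} of $I$. The code of a filter is defined in the same way, using \emph{right} neighbors.

\begin{lem}\label{code}
\begin{enumerate}
\item[(a)] Taking codes is a bijection from ideals to words avoiding $01$. If $I$ has code $p$, then
$$\#I+\chi(x_n\in I)=|p|-z(p)+1.$$
\item[(b)] Taking codes is a bijection from filters to words avoiding $10$. If $U$ has code $p$, then
$$\#U+\chi(x_1\in U)=|p|-z(p)+1.$$
\end{enumerate}
\end{lem}

\begin{proof}
A subset is an ideal exactly when it meets each $C_i$ in its lowest $a_i$ elements, for some $a_i$, and contains the bottom of $C_{i-1}$ whenever it contains the top of $C_i$. So ideals correspond to the words $a$ in which $a_{i-1}=0$ implies $a_i<c_i$.

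Fix the positions of the zeros. In such a word $a$, a positive entry following a zero ranges over $1,\ldots,c_i-1$. In a word avoiding $01$, it ranges over $2,\ldots,c_i$. In both kinds of word, every other positive entry ranges over $1,\ldots,c_i$. Hence $a\mapsto p$ is a bijection.

One unit is added after each run of zeros, except for a run at the right end of the word, which is present exactly when $x_n\notin I$. Thus $|p|=\#I+z(p)-\chi(x_n\notin I)$, proving (a).

Rotating the diagram through a half turn changes filters into ideals, reverses the order of the chains, and exchanges $x_1$ with $x_n$. So (b) follows from (a).
\end{proof}

\subsection{Bijection $\Psi$ for fences}

Call a factor \emph{binary} if all its entries are $0$ or $1$. Let $\rho(p)$ be obtained from $p$ by reversing, in place, each maximal binary factor. For an ideal $I$, define $\Psi(I)$ by
$$
\text{code of }\Psi(I)=\rho(\text{code of }I).
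$$

\begin{thm}\label{bij}
The map $\Psi$ is a bijection from the ideals of $F(\be)$ to its filters. If $U=\Psi(I)$, then
\begin{equation}\label{wt}
\#I+\chi(x_n\in I)=\#U+\chi(x_1\in U).
\end{equation}
\end{thm}

\begin{proof}
Entries larger than $1$ do not move under $\rho$, and every $c_i$ is at least $1$. So $\rho$ is an involution on words, and it preserves $|p|$. Each factor $01$, each factor $10$, and each run of zeros lies inside a maximal binary factor. Therefore $\rho$ preserves $z(p)$ and exchanges the words avoiding $01$ with those avoiding $10$. Now apply Lemma~\ref{code}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
An ideal containing $x_n$ contains the whole last segment, so it has more than $\be_s\ge k$ elements. Hence the left side of~\eqref{wt} equals $k$ if and only if $\#I=k$. A filter containing $x_1$ likewise has more than $\be_1\ge k$ elements, so the right side equals $k$ if and only if $\#U=k$. Thus $\Psi$ restricts to a bijection from the ideals of size $k$ to the filters of size $k$.
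\end{proof}

To illustrate, take the ideal $I=\{x_1,x_7,x_8,x_{12},x_{13}\}$ in Figure~\ref{fig}. In the following table, the entries larger than $1$ in the two codes are in bold.
$$
\begin{array}{l|cccccccccccccc}
c_i                 &1&1&1&1&1&2&1&1&3&1&1&1&1&1\\ \hline
\#(I\cap C_i)       &1&0&0&0&0&1&1&0&1&1&0&0&0&0\\
\text{code of }I    &1&0&0&0&0&\mathbf{2}&1&0&\mathbf{2}&1&0&0&0&0\\
\text{code of }U    &0&0&0&0&1&\mathbf{2}&0&1&\mathbf{2}&0&0&0&0&1\\
\#(U\cap C_i)       &0&0&0&0&1&1&0&1&1&0&0&0&0&1
\end{array}
$$
So $U=\Psi(I)=\{x_5,x_6,x_9,x_{10},x_{17}\}$.

\begin{figure}[htb]\centering
\begin{tikzpicture}[x=.75cm,y=.45cm]
\draw[dashed] (0,0)--(5,5) (6,4)--(9,7) (11,5)--(16,10);
\draw[very thick] (5,5)--(6,4) (9,7)--(11,5);
\foreach \i/\x/\y in {1/0/0,2/1/1,3/2/2,4/3/3,5/4/4,6/5/5,7/6/4,8/7/5,9/8/6,10/9/7,11/10/6,12/11/5,13/12/6,14/13/7,15/14/8,16/15/9,17/16/10}{
  \fill (\x,\y) circle (2pt);
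  \node[below=5pt] at (\x,\y) {\small $x_{\i}$};}
\foreach \x/\y in {0/0,6/4,7/5,11/5,12/6}
  \node[draw=red,thick,circle,minimum size=10pt,inner sep=0pt] at (\x,\y) {};
\foreach \x/\y in {4/4,5/5,8/6,9/7,16/10}
  \node[draw=blue,thick,rectangle,minimum size=9pt,inner sep=0pt] at (\x,\y) {};
\end{tikzpicture}
\caption{The fence $F(5,1,3,2,5)$ with the erased edges dashed, an ideal $I$ (circles), and the filter $\Psi(I)$ (squares).\label{fig}}
\end{figure}

\section{Proof of symmetry for circular fences}\label{circular}

Now let $s$ be even. Erasing the ascending edges of $\Fb(\be)$ leaves chains $C_1,\ldots,C_m$ arranged around a circle, and the erased edges place the bottom of $C_{i-1}$ below the top of $C_i$, with subscripts modulo $m$. (If $s=2$, one of the edges may be implied by the others, which does no harm.) Define words, codes, and $z(p)$ as before, reading neighbors and factors cyclically, and set $z(0\ldots0)=0$.

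\begin{proof}[Proof of Theorem~\ref{circ}]
The first two paragraphs of the proof of Lemma~\ref{code} apply unchanged. So ideals correspond to the words avoiding $01$ and, by symmetry, filters to the words avoiding $10$. Every run of zeros in a nonzero word now has a positive neighbor on each side. Hence an ideal or filter with code $p$ has size $|p|-z(p)$.

If $p$ has an entry larger than $1$, then each maximal binary factor has two ends, and we define $\rho(p)$ as before. Otherwise, a word which cyclically avoids $01$ or $10$ must be constant, and we let $\rho$ fix it. As in Theorem~\ref{bij}, $\rho$ exchanges the words avoiding $01$ with those avoiding $10$, while preserving $|p|$ and $z(p)$. This gives a size-preserving bijection from ideals to filters, and taking complements finishes the proof.
\end{proof}

For instance, in $\Fb(3,1,2,2)$ the chains are $\{x_2\}$, $\{x_3\}$, $\{x_4,x_5\}$, $\{x_6\}$, and $\{x_7,x_8,x_1\}$. The ideal $\{x_1,x_2,x_5\}$ has code $10202$. This is sent to $01202$, the code of the filter $\{x_3,x_4,x_7\}$.

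\section{Comments and open questions}\label{comments}

\subsection{Comparison with earlier proofs}\label{earlier}

The closest relative of $\Psi$ is the gate map of~\cite{ES}. In each block of positive entries, that map shifts the trailing ones by one place and moves a unit from the last remaining entry to the first. We add the unit at the outset and remove it at the end. Once it is added, an entry which follows a zero cannot be a one, so no parsing into blocks and trailing ones is needed. The reversal then moves only zeros and ones, which fit on any chain, even a chain with one element. This is why long ascending segments need no separate treatment. The two bijections differ. For the ideal $\{x_9,x_{10},x_{11},x_{12},x_{13},x_{16}\}$ of $F(6,2,1,2,3,1,6)$, the worked example of~\cite{ES}, our image is $\{x_7,x_8,x_{10},x_{11},x_{14},x_{15}\}$, whereas theirs does not contain $x_{14}$.

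The algebraic route to Theorem~\ref{main} mentioned in the introduction uses a construction from~\cite{OR}. For odd $s$, adding an edge $x_n>x_1$ turns $F(\be)$ into $\Fb(\be_1,\ldots,\be_s,1)$. This can only destroy ideals containing $x_n$ and filters containing $x_1$, all of which have more than $\min\{\be_1,\be_s\}$ elements. So Theorem~\ref{circ} implies Theorem~\ref{main}. That route requires the trace formula, the palindromicity of traces, and this reduction, and it does not supply a bijection.

\subsection{Larger ideals}

Theorem~\ref{bij} applies to ideals of every size, and it shows where the symmetry stops. Suppose $\be_s<\be_1$ and $k=\be_s+1$. The right side of~\eqref{wt} equals $k$ for exactly the filters of size $k$. The left side equals $k$ for exactly the ideals of size $k$ other than the last segment. Hence $r_k=r_{n-k}+1$. The case $\be_1<\be_s$ is symmetric, so the bound in Theorem~\ref{main} is sharp whenever $\be_1\ne\be_s$.

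Counting an end element twice, as in~\eqref{wt}, is also how Bapat, Becker, and Licata~\cite{BBL} describe their left $q$-rationals. The equality of generating functions which follows from~\eqref{wt} is therefore not new: it is a form of a symmetry of left $q$-rationals that Ren and Yanagawa~\cite{RY} proved with matrices. The map $\Psi$ gives it a bijective proof.

\subsection{Questions}

Elizalde and Sagan asked whether a variant of their map yields an injective proof of the interlacing theorem of~\cite{OR}. Since $\Psi$ is defined on all ideals and changes sizes by at most one, it may be a convenient starting point.

\begin{question}
Can the interlacing inequalities be proved by injections between words avoiding $01$ and words avoiding $10$?
\end{question}

Kantarc\i\ O\u{g}uz, \"Ozel, and Ravichandran~\cite{KOR} used matrices to extend rank symmetry to chainlink posets.

\begin{question}
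Is there a reversal rule which proves this extension bijectively?
\end{question}

\end{document}
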